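\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\wH}{\widetilde H}
\newcommand{\wl}{\widetilde\lambda}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}

\begin{document}

\title[Eigenvalue order statistics]{A short proof of eigenvalue order statistics for random Schr\"odinger operators with doubly-exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

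\begin{abstract}
We consider the operator $\Delta+\xi$ in a large subset of $\Z^d$, where $\xi$ is an i.i.d.\ potential with doubly-exponential upper tails. Biskup and K\"onig proved that the leading eigenvalues and their localization centers converge to a Poisson process, and that the eigenfunctions concentrate at the lattice scale. We give a short, self-contained proof of their theorem. Cutting the domain along a randomly shifted grid reduces the problem to independent cubes. In a single cube, one comparison with exponential random variables yields both a spectral gap and a Gumbel tail, and the gap yields localization. The proof uses no variational problem for the potential, no geometry of high peaks and no exponential decay estimates.
\end{abstract}

\maketitle

\section{Introduction and Results}

The Anderson Hamiltonian $\Delta+\xi$ is the sum of the lattice Laplacian,
\[
\Delta f(x):=\sum_{y\colon|y-x|=1}\bigl[f(y)-f(x)\bigr],\qquad x\in\Z^d,
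\]
and a potential $(\xi(x))_{x\in\Z^d}$ of i.i.d.\ real random variables. For a finite set $V\subset\Z^d$, let $H_V$ be its restriction to real functions that vanish outside $V$. This is a symmetric matrix. We denote its eigenvalues by
\[
\lambda_V^{(1)}(\xi)\ge\lambda_V^{(2)}(\xi)\ge\dots\ge\lambda_V^{(|V|)}(\xi),
\]
often dropping the argument $\xi$, and a corresponding orthonormal basis of eigenfunctions by $\psi_V^{(k)}$.

We are interested in the top of the spectrum in large domains. Let $\mathfrak D$ be the class of non-empty bounded open sets $D\subset\R^d$ whose boundary has Lebesgue measure zero. This includes those with rectifiable boundary. For $D\in\mathfrak D$, write $|D|$ for its volume and put $D_L:=(LD)\cap\Z^d$. The localization center $X_k$ is the lexicographically first maximizer of $|\psi_{D_L}^{(k)}|$.

The model case for the potential is $\PP(\xi(0)>r)=\exp\{-\e^{r/\rho}\}$. More generally, we work under the hypothesis of Biskup and K\"onig \cite{BK16}:

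\begin{assumption}\label{ass}
We have $\esssup\xi(0)=\infty$, the function
\[
F(r):=\log\log\frac1{\PP(\xi(0)>r)},\qquad r>\essinf\xi(0),
\]
is continuously differentiable, and $F'(r)\to1/\rho$ as $r\to\infty$ for some $\rho\in(0,\infty)$.
\end{assumption}

The purpose of this paper is to give a simple proof of their main result \cite[Theorem~1.2]{BK16}:

\begin{theorem}[Poisson convergence and localization]\label{thm}
Let $d\ge1$ and suppose Assumption~\ref{ass}. There is a sequence $a_L=(\rho+o(1))\log\log L$ such that the following holds as $L\to\infty$, for every $D\in\mathfrak D$ and every choice of the eigenfunctions.
\begin{enumerate}
\item For each $k\in\N$ and each sequence $r_L\to\infty$,
\[
\sum_{x\colon|x-X_k|\le r_L}\psi_{D_L}^{(k)}(x)^2\longrightarrow1\qquad\text{in probability}.
\]
\item The point process $\mathscr X_L$ with points
\[
\mathfrak a_k:=\Bigl(\frac{X_k}L,\ \frac1\rho\bigl(\lambda_{D_L}^{(k)}-a_L\bigr)\log|D_L|\Bigr),\qquad k=1,\dots,|D_L|,
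\]
converges in law, for the vague topology on measures on $\R^{d+1}$, to the Poisson point process on $D\times\R$ with intensity $\dd x\otimes\e^{-\lambda}\dd\lambda$.
\end{enumerate}
\end{theorem}

The proof also gives the limit of the ordered sequence. Let $\Gamma_1<\Gamma_2<\dots$ be the points of a Poisson process of rate $|D|$ on $(0,\infty)$. Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $D$ and independent of the $\Gamma_k$.

\begin{corollary}[Order statistics]\label{cor}
In the setting of Theorem~\ref{thm}, $(\mathfrak a_k)_{k\ge1}$ converges to $(U_k,-\log\Gamma_k)_{k\ge1}$ in the sense of finite-dimensional distributions.
\end{corollary}

No result of \cite{BK16} is used below. From linear algebra we need only Ky Fan's maximum principle and the Perron--Frobenius theorem, which are stated where they are applied. The paper \cite{BK16} also contains pointwise exponential bounds on the eigenfunctions (Theorem~1.4 there) and a variational formula for the limit of $\max_{D_L}\xi-\lambda^{(1)}_{D_L}$. These statements are separate from Theorem~\ref{thm}, and we neither need nor reprove them.

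\section{Road map to proofs}\label{sec2}

The argument has four steps and a single intermediate length scale. Set
\begin{equation}\label{scales}
N:=\bigl\lceil(\log L)^3\bigr\rceil,\qquad B:=\{0,\dots,N-1\}^d,\qquad m:=d\log(L/N),\qquad b:=\rho/m.
\end{equation}
Thus $\e^{-m}=(N/L)^d$ and $m\sim d\log L$. The leading eigenvalues will have spacings of order $b$, and $N$ is chosen so that $N^{-1/2}=o(b)$. The centering sequence is the quantile
\[
a_L:=\inf\bigl\{a\colon\PP(\lambda_B^{(1)}>a)\le\e^{-m}\bigr\}.
\]
It does not depend on $D$, and it satisfies
\begin{equation}\label{quantile}
\PP\bigl(\lambda_B^{(1)}>a_L\bigr)\le\e^{-m}\le\PP\bigl(\lambda_B^{(1)}\ge a_L\bigr).
\end{equation}
Throughout, $|x|$ is the Euclidean norm, while $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2$.

\subsection*{STEP 1: Cutting the domain at random}
Let $\sigma$ be uniform on $B$ and independent of $\xi$, and partition $\Z^d$ into the cubes $\sigma+Nz+B$, $z\in\Z^d$. Given a finite set $V$, erase all entries of $H_V$ that join different cubes. The result is the direct sum
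\[
\wH:=\bigoplus_{C}H_{V\cap C}
\]
over the cubes $C$ of the partition. Let $\wl^{(1)}\ge\wl^{(2)}\ge\dots$ be its eigenvalues, and let $\E_\sigma$ denote the average over $\sigma$ alone.

\begin{proposition}[Random cutting]\label{prop-cut}
For every finite $V\subset\Z^d$, every $\xi\colon V\to\R$ and every $k\le|V|$,
\[
\E_\sigma\bigl|\lambda_V^{(k)}-\wl^{(k)}\bigr|\le\frac{4dk}N
\qquad\text{and}\qquad
\E_\sigma\bigl\|(H_V-\wH)\psi_V^{(k)}\bigr\|^2\le\frac{4d^2}N.
\]
\end{proposition}

These bounds hold for an arbitrary potential and do not depend on the size of $V$. They allow us to pass to independent cubes before knowing anything about localization.

\subsection*{STEP 2: One eigenvalue per cube}
There are of order $\e^m$ cubes in $D_L$. The next bound shows that only their principal eigenvalues come near $a_L$.

\begin{proposition}[Spectral gap]\label{prop-gap}
Under Assumption~\ref{ass}, $\PP\bigl(\lambda_B^{(2)}\ge a_L-\rho/4\bigr)=o(\e^{-m})$.
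\end{proposition}

To prove it, we write $\xi$ as an increasing function of i.i.d.\ exponential variables $\eta$, and call the sum of the large values of $\eta$ the \emph{cost} of a configuration. Raising the potential raises the eigenvalues, so \eqref{quantile} by itself forces an eigenvalue near $a_L$ to cost nearly $m$. Two such eigenvalues would cost nearly $2m$, which is too unlikely.

\subsection*{STEP 3: The tail of the principal eigenvalue}
The same cost estimate determines the extreme-value class.

\begin{proposition}[Gumbel tail]\label{prop-tail}
Under Assumption~\ref{ass}, for each $s\in\R$,
\[
\e^m\,\PP\bigl(\lambda_B^{(1)}>a_L+sb\bigr)\underset{L\to\infty}\longrightarrow\e^{-s}.
\]
\end{proposition}

The idea is to multiply the large values of $\eta$ by about $1+t/m$. This moves the eigenvalue by $tb$ and the cost by $t$, and so multiplies probabilities by $\e^{-t}$.

\subsection*{STEP 4: From the gap to localization}
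A gap bounds the spatial variance of the principal eigenfunction, whatever the shape of the potential.

\begin{proposition}[Variance bound]\label{prop-var}
Let $V\subset\Z^d$ be finite with $|V|\ge2$, let $\xi\colon V\to\R$ be arbitrary, and put $\phi:=\psi_V^{(1)}$ and $\mu:=\sum_xx\,\phi(x)^2$. Then
\[
\bigl(\lambda_V^{(1)}-\lambda_V^{(2)}\bigr)\sum_{x\in V}|x-\mu|^2\phi(x)^2\le d.
\]
\end{proposition}

Steps 1 and 4 are proved in Section~\ref{sec4}, and Steps 2 and 3 in Section~\ref{sec5}. Section~\ref{sec6} deduces the theorem.

\section{Connections}

Poisson statistics near a fixed energy in the localized regime of the lattice model were established by Minami \cite{M96} and, jointly with the localization centers, by Killip and Nakano \cite{KN07}. Germinet and Klopp \cite{GK13} treated spectral edges of certain bounded potentials. For doubly-exponential tails, the second-order asymptotics of the principal eigenvalue are due to G\"artner and Molchanov \cite{GM98}. Astrauskas obtained Poisson limits for heavier tails and for large $\rho$; see his survey \cite{A16}. The case of arbitrary $\rho$ was settled in \cite{BK16} and applied to the parabolic Anderson model in \cite{BKS18}. Correlated Gaussian potentials have recently been studied in \cite{CLZ25}.

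The closest work is \cite{BK16}, and several of its ideas are retained here. These are the comparison with independent cubes, the definition of $a_L$ as a quantile, the use of nodal sets and an additive cost to exclude a second eigenvalue, the change of variables on the high values of the field, and the use of the Poisson limit to separate the eigenvalues.

The simplification has three sources. First, \cite{BK16} reaches independent cubes through a martingale decay estimate, a deformation of the potential and a study of the clusters of high values. Proposition~\ref{prop-cut} replaces all of this. Second, the cost of an eigenvalue is computed there from a variational problem and a large-deviation bound over discretized profiles, and the tail is found in small boxes and then transferred to larger ones. Here the cost is read off from \eqref{quantile} in Lemma~\ref{lem-cost}, and one box size suffices. Third, localization is obtained there from a continuity argument for the eigenfunctions and an analysis of near-optimal profiles. Here it follows from Proposition~\ref{prop-var}.

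The deterministic tools have precedents as well. Averaging over shifts of a periodic partition of unity was used by G\"artner and K\"onig \cite{GK00}, and on the lattice in \cite{BK01}, to bound a principal eigenvalue by local ones. Cutting a graph into small pieces in order to approximate its spectral distribution appears in \cite{CKSV}. Proposition~\ref{prop-cut} combines shift averaging with the classical pinching inequality \cite{B97} to control each of the leading eigenvalues. Proposition~\ref{prop-var} is a lattice form of a well-known consequence of the Thomas--Reiche--Kuhn sum rule. See Kuwahara \cite{K14} for stronger results of this kind.

\section{Domain cutting and spectral gap: deterministic estimates}\label{sec4}

Write $H_V=A-2d+\xi$, where $A$ is the adjacency matrix of $V$. Its entries are non-negative and $\|A\|\le2d$. By the Rayleigh--Ritz formula, $\lambda_V^{(1)}(\xi)$ is non-decreasing in both $V$ and $\xi$, and
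\begin{equation}\label{crude}
\max_V\xi-2d\le\lambda_V^{(1)}(\xi)\le\max_V\xi.
\end{equation}

\subsection{Random cutting}
Let $\Sigma_k(M)$ be the sum of the $k$ largest eigenvalues of a real symmetric matrix $M$. Ky Fan's principle \cite{F49} states that $\Sigma_k(M)$ is the maximum of $\sum_{j\le k}\langle f_j,Mf_j\rangle$ over all orthonormal $f_1,\dots,f_k$. In particular, $\Sigma_k$ is convex.

\begin{proof}[Proof of Proposition~\ref{prop-cut}]
Put $g_k:=\Sigma_k(H_V)-\Sigma_k(\wH)$ and $g_0:=0$. Fix $\sigma$, assign independent fair signs to the cubes, and let $J$ be the operator of multiplication by these signs. Then $\wH$ is the average of the matrices $JH_VJ$, each of which has the same spectrum as $H_V$. By convexity, $g_k\ge0$ for every $\sigma$.

Each edge of $\Z^d$ is cut with probability $1/N$, so $\E_\sigma(H_V-\wH)=A/N$. Using the eigenfunctions of $H_V$ as test vectors for $\wH$, we get
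\[
\E_\sigma g_k\le\sum_{j\le k}\E_\sigma\bigl\langle\psi_V^{(j)},(H_V-\wH)\psi_V^{(j)}\bigr\rangle\le\frac{2dk}N.
\]
The first claim follows because $|\lambda_V^{(k)}-\wl^{(k)}|=|g_k-g_{k-1}|\le g_k+g_{k-1}$. For the second, the Cauchy--Schwarz inequality gives, for any $\psi$,
\[
\bigl|(H_V-\wH)\psi(x)\bigr|^2\le2d\sum_{y\colon|y-x|=1}\1_{\{\text{the edge $xy$ is cut}\}}\,\psi(y)^2.
\]
Now average over $\sigma$ and sum over $x$.
\end{proof}

\subsection{The second eigenvalue}
We first bound the second eigenvalue by principal eigenvalues of disjoint sets, as is also done in \cite[Section~4.3]{BK16}.

\begin{lemma}\label{lem-nodal}
If $V$ is finite and connected and $|V|\ge2$, there are disjoint non-empty sets $V_+,V_-\subset V$ with $\lambda^{(1)}_{V_\pm}\ge\lambda_V^{(2)}$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\lambda_V^{(1)}$ is simple and has a strictly positive eigenfunction. Hence $\psi_V^{(2)}$ takes both signs. Let $f_+$ and $f_-$ be its positive and negative parts, let $V_\pm$ be their supports, and put $\lambda:=\lambda_V^{(2)}$. Since $(H_V-\lambda)f_+=(H_V-\lambda)f_-$ and the supports are disjoint,
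\[
\bigl\langle f_\pm,(H_V-\lambda)f_\pm\bigr\rangle=\langle f_+,Af_-\rangle\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-var}]
For any $h\colon V\to\R$, the eigenvalue equation gives
\[
(\lambda_V^{(1)}-H_V)(h\phi)(x)=\sum_{y\in V\colon|y-x|=1}\bigl[h(x)-h(y)\bigr]\phi(y).
\]
Take $h(x):=x_j-\mu_j$. Then $h\phi$ is orthogonal to $\phi$, and so
\[
\bigl(\lambda_V^{(1)}-\lambda_V^{(2)}\bigr)\|h\phi\|^2\le\bigl\langle h\phi,(\lambda_V^{(1)}-H_V)h\phi\bigr\rangle=\sum_{\{x,y\}}(x_j-y_j)^2\phi(x)\phi(y),
\]
where the sum is over the unordered edges of $V$. Summing over $j=1,\dots,d$ turns the right-hand side into $\frac12\langle\phi,A\phi\rangle\le d$.
\end{proof}

\section{Eigenvalues in a single cube}\label{sec5}

From now on Assumption~\ref{ass} is in force.

\subsection{Exponential coordinates}
Let $Q(t):=\inf\{r\colon\PP(\xi(0)>r)\le\e^{-t}\}$ for $t>0$. This function is non-decreasing, and $Q$ of a standard exponential variable has the law of $\xi(0)$. We may therefore assume that
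\[
\xi(x)=Q(\eta(x)),\qquad x\in B,
\]
where the $\eta(x)$ are i.i.d.\ exponential with mean one. We regard events as subsets of $(0,\infty)^B$. For large $t$ we have $F(Q(t))=\log t$, so the mean value theorem yields
\begin{equation}\label{Q}
Q(t')-Q(t)=\bigl(\rho+o(1)\bigr)\log(t'/t)\qquad\text{uniformly as }\min\{t,t'\}\to\infty.
\end{equation}
This is the only consequence of Assumption~\ref{ass} that we use. It implies $Q(t)\sim\rho\log t$.

By \eqref{crude}, we have $\PP(\lambda_B^{(1)}>Q(d\log L))\le N^dL^{-d}=\e^{-m}$ and $\PP(\lambda_B^{(1)}\ge Q(m/2)-2d)\ge\e^{-m/2}$. Hence $Q(m/2)-2d\le a_L\le Q(d\log L)$, and so
\begin{equation}\label{aL}
a_L=\bigl(\rho+o(1)\bigr)\log m=\bigl(\rho+o(1)\bigr)\log\log L.
\end{equation}

\subsection{The cost of a large eigenvalue}
Put $u:=m^{1/2}$ and $\delta:=m^{-1/4}$. Define the cost $S$ and the set $\Pi$ of high sites by
\[
S:=\sum_{x\in B}\eta(x)\1_{\{\eta(x)>u\}},\qquad\Pi:=\{x\in B\colon\eta(x)>u/\delta\}.
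\]
The first lemma bounds the cost from above and the second bounds it from below.

\begin{lemma}\label{lem-budget}
The event $\mathcal G:=\{S\le(1+2\delta)m\}$ satisfies $\PP(\mathcal G^{\rm c})=o(\e^{-m})$.
\end{lemma}

\begin{proof}
Since $\delta u=m^{1/4}$ and $N=O(m^3)$,
\[
\E\,\e^{(1-\delta)S}\le\Bigl(1+\int_u^\infty\e^{-\delta t}\,\dd t\Bigr)^{N^d}\le\exp\bigl\{N^d\delta^{-1}\e^{-\delta u}\bigr\}\longrightarrow1.
\]
Markov's inequality gives $\PP(\mathcal G^{\rm c})\le(1+o(1))\e^{-m-(\delta-2\delta^2)m}$, and $(\delta-2\delta^2)m\to\infty$.
\end{proof}

\begin{lemma}\label{lem-cost}
For each $\epsilon>0$ there is $L_0$ such that the following holds for all $L\ge L_0$, all $\eta\in(0,\infty)^B$ and all non-empty $V\subset B$. If $\lambda_V^{(1)}(\xi)\ge a_L-\epsilon$, then
\begin{equation}\label{cost}
\bigl\|\psi_V^{(1)}\1_{V\setminus\Pi}\bigr\|\le\frac{20d}{\rho\log m}
\qquad\text{and}\qquad
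\sum_{x\in V\cap\Pi}\eta(x)\ge\e^{-2\epsilon/\rho}\,m.
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda:=\lambda_V^{(1)}(\xi)$ and $\phi:=\psi_V^{(1)}$. All error terms below are uniform in $\eta$ and $V$. On $V\setminus\Pi$ we have, by \eqref{aL},
\[
\lambda-\xi\ge a_L-\epsilon-Q(m^{3/4})\ge\tfrac15\rho\log m
\]
for large $L$. Since $\|(\lambda-\xi)\phi\|=\|(A-2d)\phi\|\le4d$, the first bound follows.

Next we remove the low sites. Split $\phi=f+g$ with $f:=\phi\1_{V\cap\Pi}$. As $(H_V-\lambda)\phi=0$ and the supports of $f$ and $g$ are disjoint,
\[
\bigl\langle f,(H_V-\lambda)f\bigr\rangle=-\langle f,Ag\rangle\ge-2d\|g\|.
\]
We have just shown that $\|g\|\to0$, and so $\|f\|\to1$. Thus $V\cap\Pi\ne\emptyset$ and $\lambda^{(1)}_{V\cap\Pi}(\xi)\ge a_L-\epsilon-o(1)$.

Keep $\eta$ fixed, put $\theta:=\e^{2\epsilon/\rho}$, and let $\eta'$ be a fresh i.i.d.\ exponential field on $B$. If $\eta'\ge\theta\eta$ on $V\cap\Pi$, then \eqref{Q} gives $Q(\eta')\ge\xi+2\epsilon-o(1)$ on that set. In this case
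\[
\lambda_B^{(1)}\bigl(Q(\eta')\bigr)\ge\lambda_{V\cap\Pi}^{(1)}\bigl(Q(\eta')\bigr)\ge a_L+\epsilon-o(1)>a_L.
\]
Consequently, by \eqref{quantile},
\[
\exp\Bigl\{-\theta\sum_{x\in V\cap\Pi}\eta(x)\Bigr\}=\PP\bigl(\eta'\ge\theta\eta\text{ on }V\cap\Pi\bigr)\le\PP\bigl(\lambda_B^{(1)}(Q(\eta'))>a_L\bigr)\le\e^{-m}.
\]
This is the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-gap}]
Suppose $\lambda_B^{(2)}\ge a_L-\rho/4$. Apply Lemma~\ref{lem-cost} with $\epsilon:=\rho/4$ to the two disjoint subsets of $B$ given by Lemma~\ref{lem-nodal}. This yields $S\ge2\e^{-1/2}m$. Since $2\e^{-1/2}>1$, the event $\mathcal G$ fails once $L$ is large, and Lemma~\ref{lem-budget} finishes the proof.
\end{proof}

\subsection{The Gumbel tail}
We now stretch the large values of $\eta$ and compare the effect on the probability with the effect on the eigenvalue.

\begin{proof}[Proof of Proposition~\ref{prop-tail}]
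Fix $s,t\in\R$ and let
\[
\mathcal A:=\mathcal G\cap\bigl\{\lambda_B^{(1)}\ge a_L+sb\bigr\},\qquad
(T\eta)(x):=\eta(x)+\frac tm\bigl(\eta(x)-u\bigr)_+.
\]
For $m>|t|$, the map $T$ is a piecewise linear bijection of $(0,\infty)^B$. Since $b\to0$, the bounds \eqref{cost} hold on $\mathcal A$ with $V=B$, for any fixed $\epsilon>0$ and all large $L$.

Let $K:=\#\{x\colon\eta(x)>u\}$ and $Y:=\sum_x(\eta(x)-u)_+$. The Jacobian of $T$ is $(1+t/m)^K$, and $T$ adds $tY/m$ to the sum of the coordinates. Hence
\[
\PP(T\mathcal A)=\E\bigl[(1+t/m)^K\e^{-tY/m}\,\1_{\mathcal A}\bigr].
\]
On $\mathcal A$ we have $K\le S/u=o(m)$ and
\[
(1-\delta)\e^{-2\epsilon/\rho}m\le(1-\delta)\sum_{x\in\Pi}\eta(x)\le Y\le S\le(1+2\delta)m.
\]
As $\epsilon$ is arbitrary, $Y/m\to1$ uniformly on $\mathcal A$. Therefore
\begin{equation}\label{prob}
\PP(T\mathcal A)=\bigl(\e^{-t}+o(1)\bigr)\PP(\mathcal A).
\end{equation}

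The potential changes by $w:=Q(T\eta)-Q(\eta)$, which vanishes where $\eta\le u$. At the other sites both $\eta$ and $T\eta$ exceed $u$, and \eqref{Q} gives
\[
w(x)=\bigl(\rho+o(1)\bigr)\log\Bigl(1+\frac tm\Bigl(1-\frac u{\eta(x)}\Bigr)\Bigr).
\]
Thus $w=O(b)$ on $B$ and $w=(t+o(1))b$ on $\Pi$, uniformly in $\eta$. Use the principal eigenfunction $\phi$ for the potential $Q(\eta)$ as a test function. By the first bound in \eqref{cost}, uniformly in $\eta\in\mathcal A$,
\[
\lambda_B^{(1)}\bigl(Q(T\eta)\bigr)\ge\lambda_B^{(1)}\bigl(Q(\eta)\bigr)+\sum_{x\in B}w(x)\phi(x)^2\ge a_L+\bigl(s+t+o(1)\bigr)b.
\]
So for any fixed $r<s+t$ and all large $L$, we have $T\mathcal A\subset\{\lambda_B^{(1)}>a_L+rb\}$. Together with \eqref{prob} and Lemma~\ref{lem-budget}, this shows
\begin{equation}\label{key}
\e^m\,\PP\bigl(\lambda_B^{(1)}>a_L+rb\bigr)\ge\bigl(\e^{-t}+o(1)\bigr)\,\e^m\,\PP\bigl(\lambda_B^{(1)}\ge a_L+sb\bigr)-o(1).
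\end{equation}

We apply \eqref{key} twice, each time with \eqref{quantile}. Taking $s=0$ and letting $t\downarrow r$ after $L\to\infty$ gives
\[
\liminf_{L\to\infty}\e^m\,\PP\bigl(\lambda_B^{(1)}>a_L+rb\bigr)\ge\e^{-r},\qquad r\in\R.
\]
Taking $r=0$ and letting $t\downarrow-s$ after $L\to\infty$ gives
\[
\limsup_{L\to\infty}\e^m\,\PP\bigl(\lambda_B^{(1)}\ge a_L+sb\bigr)\le\e^{-s},\qquad s\in\R.\qedhere
\]
\end{proof}

\section{Eigenvalue order statistics and localization}\label{sec6}

Fix $D\in\mathfrak D$ and construct $\wH$ as in Step~1 with $V:=D_L$. Probabilities now refer to both $\xi$ and $\sigma$. We write ``w.h.p.'' for ``with probability tending to one as $L\to\infty$''.

\subsection{The spectrum after cutting}
Let $C_1,\dots,C_n$ be the cubes of the partition that are contained in $D_L$, with $C_i=z_i+B$. Call the other cubes that meet $D_L$ \emph{boundary cubes}.

The rescaled solid cubes $L^{-1}(\sigma+Nz+[0,N)^d)$ tile $\R^d$. They have volume $\e^{-m}$ and vanishing diameter. As $\partial D$ is a compact null set, those that meet $\partial D$ have total volume $o(1)$, and each of the others lies inside $D$ or outside it. Hence, uniformly in $\sigma$, there are $o(\e^m)$ boundary cubes, $n=(|D|+o(1))\e^m$, and the empirical measure of the points $z_i/L$ converges weakly to the uniform law on $D$. It also follows that $|D_L|\sim|D|L^d$, so that $\log|D_L|\sim m$.

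Put $\zeta_i:=(\lambda_{C_i}^{(1)}-a_L)/b$ and order these variables as $\zeta_{i_1}\ge\zeta_{i_2}\ge\dots$, breaking ties uniformly at random.

\begin{lemma}\label{lem-iid}
In the sense of finite-dimensional distributions,
\begin{equation}\label{fdd}
\bigl(z_{i_k}/L,\ \zeta_{i_k}\bigr)_{k\ge1}\longrightarrow(U_k,-\log\Gamma_k)_{k\ge1}.
\end{equation}
Moreover, for each fixed $k$, w.h.p.
\begin{equation}\label{top}
\wl^{(k)}=\lambda^{(1)}_{C_{i_k}}\qquad\text{and}\qquad\lambda^{(1)}_{C_{i_k}}-\lambda^{(2)}_{C_{i_k}}\ge\rho/8.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\sigma$. All estimates will be uniform in its value. The $\zeta_i$ are i.i.d., and $n\,\PP(\zeta_1>s)\to|D|\e^{-s}$ for each $s$ by Proposition~\ref{prop-tail}. The numbers of $\zeta_i$ in disjoint intervals bounded from below are multinomial, and so they converge to the counts of a Poisson process with intensity $|D|\e^{-s}\dd s$. Hence $(\zeta_{i_k})_{k\ge1}$ converges to the ordered points $(-\log\Gamma_k)_{k\ge1}$ of that process. By exchangeability, $(i_1,\dots,i_n)$ is a uniform permutation independent of the ordered values. This proves \eqref{fdd}.

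The spectrum of $\wH$ consists of the $\lambda_{C_i}^{(1)}$, the lower eigenvalues of the $C_i$, and the eigenvalues of $C\cap D_L$ for boundary cubes $C$. By Proposition~\ref{prop-gap} and a union bound, those of the second kind are w.h.p.\ all below $a_L-\rho/4$. Those of the third kind are at most $\lambda_C^{(1)}$. By Proposition~\ref{prop-tail}, the probability that one of them exceeds $a_L+sb$ is therefore $o(\e^m)\,O(\e^{-m})=o(1)$, for each $s\in\R$. Since $\zeta_{i_k}$ is tight and $b\to0$, both claims in \eqref{top} follow.
\end{proof}

\subsection{Removing the cuts}
Write $\psi_k:=\psi_{D_L}^{(k)}$, and let $\phi_k$ be a normalized principal eigenfunction of $H_{C_{i_k}}$, extended by zero. Choose its sign so that $\langle\psi_k,\phi_k\rangle\ge0$.

\begin{lemma}\label{lem-transfer}
For each fixed $k$, both $b^{-1}|\lambda_{D_L}^{(k)}-\wl^{(k)}|$ and $\|\psi_k-\phi_k\|$ tend to zero in probability.
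\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop-cut} conditionally on $\xi$. Since $N^{-1/2}=o(b)$, Markov's inequality gives the first claim. It also shows that
\[
b^{-1}\bigl\|(\wH-\wl^{(k)})\psi_k\bigr\|\le b^{-1}\bigl\|(\wH-H_{D_L})\psi_k\bigr\|+b^{-1}\bigl|\lambda_{D_L}^{(k)}-\wl^{(k)}\bigr|\longrightarrow0
\]
in probability. Let $\gamma:=\min_{j\ne k}|\wl^{(j)}-\wl^{(k)}|$. By Lemma~\ref{lem-iid}, used for the indices up to $k+1$, the ratio $\gamma/b$ converges in law to a strictly positive random variable. By \eqref{top}, w.h.p.\ $\phi_k$ is an eigenfunction of $\wH$ for $\wl^{(k)}$. Expanding $\psi_k$ in eigenfunctions of $\wH$ then gives
\[
\gamma\,\bigl\|\psi_k-\langle\psi_k,\phi_k\rangle\phi_k\bigr\|\le\bigl\|(\wH-\wl^{(k)})\psi_k\bigr\|.
\]
Thus $\langle\psi_k,\phi_k\rangle\to1$ in probability, which is the second claim.
\end{proof}

\subsection{Proof of the main result}
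It remains to locate the maximizer $X_k$.

\begin{proof}[Proof of Theorem~\ref{thm} and Corollary~\ref{cor}]
The growth of $a_L$ was established in \eqref{aL}. Fix $k$. By \eqref{top} and Proposition~\ref{prop-var}, w.h.p.\ there is $\mu\in\R^d$ such that
\begin{equation}\label{var}
\sum_x|x-\mu|^2\phi_k(x)^2\le\kappa:=8d/\rho.
\end{equation}
At least half of the mass of $\phi_k^2$ then lies within distance $\sqrt{2\kappa}$ of $\mu$. Hence $\max|\phi_k|\ge2c$ for a constant $c=c(d,\rho)>0$. Since $X_k$ maximizes $|\psi_k|$, Lemma~\ref{lem-transfer} shows that w.h.p.
\[
|\phi_k(X_k)|\ge\max|\phi_k|-2\|\psi_k-\phi_k\|\ge c.
\]
This forces $X_k\in C_{i_k}$ and, by \eqref{var}, $|X_k-\mu|\le\sqrt\kappa/c$. Once $r_L\ge2\sqrt\kappa/c$, we obtain
\[
\sum_{|x-X_k|>r_L}\phi_k(x)^2\le\sum_{|x-\mu|>r_L/2}\phi_k(x)^2\le\frac{4\kappa}{r_L^2}.
\]
As $\|\psi_k-\phi_k\|\to0$ in probability, part~(1) follows.

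Because $X_k\in C_{i_k}$, we have $|X_k-z_{i_k}|\le\sqrt d\,N=o(L)$ w.h.p. Recall also that $\frac1\rho\log|D_L|\sim1/b$ and that $\zeta_{i_k}$ is tight. So \eqref{top} and Lemma~\ref{lem-transfer} yield
\[
\mathfrak a_k-\bigl(z_{i_k}/L,\ \zeta_{i_k}\bigr)\longrightarrow0\qquad\text{in probability}.
\]
In view of \eqref{fdd}, this proves Corollary~\ref{cor}.

Finally, the points $(U_k,-\log\Gamma_k)$ form a Poisson process on $D\times\R$ with intensity $\dd x\otimes\e^{-\lambda}\dd\lambda$. Let $f$ be continuous with compact support in $\R^d\times(s,\infty)$ for some $s\in\R$. Then $\int f\,\dd\mathscr X_L=\sum_{j\le k}f(\mathfrak a_j)$ unless the last coordinate of $\mathfrak a_{k+1}$ exceeds $s$. By Corollary~\ref{cor}, the probability of this exception tends to $\PP(\Gamma_{k+1}<\e^{-s})$, which vanishes as $k\to\infty$. Hence $\int f\,\dd\mathscr X_L$ converges in law to $\sum_{j\ge1}f(U_j,-\log\Gamma_j)$. This is part~(2).
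\end{proof}

\end{document}
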